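# A Short Proof of the Generalized Cut-Set Bound for Deterministic Multi-Flow Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the generalized cut-set bound of Shomorony and Avestimehr for deterministic $K$-unicast networks. The idea is to run a coding scheme only on the messages that it decodes correctly. The signal of each source is then a function of what its destination receives, and the bound follows, for any number of cuts, from one chain-rule expansion of the entropy of the received signals. Neither Fano's inequality nor the independence of the messages is used in the expansion. The same computation gives an exponential strong converse. We also show that, for infinite alphabets, the bound at the sum capacity must be read as a supremum over input distributions.

## I. Introduction

Many converse results in network information theory come from separating the nodes into two groups and measuring what can flow between them. With a single flow, the resulting cut-set bound [2] often gives the capacity. It does so for wireline unicast [3] and multicast [4], and for linear deterministic relay networks [5].

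With several flows, one cut is usually not enough. For wireline networks, a stronger tool is the Generalized Network Sharing bound [6]. Shomorony and Avestimehr [1] extended it to all deterministic networks by means of a nested sequence of cuts, and derived rank and degrees-of-freedom bounds for two-hop networks. Kamath and Kim [7] gave an extension to noisy networks. Kiamari and Avestimehr [8] applied the bound to replicated networks to recover the converse for a class of deterministic interference channels.

The proof in [1] follows the messages through the cuts. At each cut they are split into two groups, one handled by Fano's inequality and the other by a mutual-information estimate. This is carried out for two cuts and then for three, and the general case is left to the reader. The form for any number of cuts used in [8] also carries the messages and a Fano term.

In this paper, we remove the messages from the computation. Once we condition on correct decoding, a source behaves like a relay that listens to its own destination. What remains is the three-line inequality (4) below, which covers every number of cuts.

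The ingredients have precedents. Changing the measure so that a code becomes error-free is due to Gu and Effros [9], and we use the plain conditioning of Tyagi and Watanabe [10]. Kosut and Kliewer [11] use the fact that, in a deterministic network, errors depend only on the message tuple. Joining each destination to its source is familiar from guessing games [12] and from the feedback-edge-set view of network sharing [13]. The order of our expansion, by cut and then by time, is that of [1]. Our contribution is to observe that the conditioning needs no repair in this setting. It destroys the independence of the messages, but the bound allows any joint input distribution, and a deterministic channel is unaffected. Our argument does not cover the noisy networks of [7], and we have not compared it line by line with the proof given there.

## II. Problem Setup

We use the model of [1]. A deterministic $K$-unicast network has a finite node set $\mathcal V$, which contains sources $s_1,\dots,s_K$ and destinations $d_1,\dots,d_K$. The other nodes are relays. At time $t$, node $v$ sends $X_v[t]$ and receives $Y_v[t]$, where
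$$Y_{\mathcal V}[t]=F(X_{\mathcal V}[t])$$
for a fixed function $F$. The alphabets are arbitrary. Sources receive nothing and destinations send nothing, and we treat these absent signals as constants. For $A\subseteq\mathcal V$, we write $Y_A=(Y_v:v\in A)$ and $Y_A^t=(Y_A[1],\dots,Y_A[t])$, and likewise for $X$. Logarithms are in base 2.

**Definition 1.** In a *coding scheme* with block length $n$ and rates $(R_1,\dots,R_K)$:

1. source $s_i$ has a message $W_i$ from a set of size $M_i=\lceil 2^{nR_i}\rceil$ and sends $X_{s_i}^n=f_i(W_i)$;
2. at each time $t$, relay $v$ sends a function of $Y_v^{t-1}$, which may depend on $t$;
3. destination $d_i$ outputs $g_i(Y_{d_i}^n)$.

We let $P_c$ be the probability that all $K$ outputs are correct when the messages are independent and uniform, and we set $R_\Sigma=\sum_iR_i$.

**Definition 2.** A rate tuple is *achievable* if it admits coding schemes with $P_c$ arbitrarily close to 1. The *sum capacity* $C_\Sigma$ is the supremum of $R_\Sigma$ over achievable tuples.

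**Definition 3.** A *chain* $\boldsymbol\Omega$ of length $\ell\ge1$ is a sequence $\mathcal V=\Omega_0\supseteq\Omega_1\supseteq\dots\supseteq\Omega_\ell\supseteq\Omega_{\ell+1}=\emptyset$ such that
$$d_i\in\Omega_j\iff s_i\in\Omega_{j+1}\qquad(1\le i\le K,\ 0\le j\le\ell).\tag{1}$$
Its *value* under an input distribution $p(x_{\mathcal V})$ is
$$B_p(\boldsymbol\Omega)=\sum_{j=1}^{\ell}I\big(X_{\Omega_j};Y_{\Omega_j^c}\,\big|\,X_{\Omega_j^c},Y_{\Omega_{j-1}^c}\big).$$

## III. A Short Proof of the Bound

Chains of length one are the ordinary cuts between all sources and all destinations. The main theorem of [1] says that one input distribution serves for chains of every length.

**Theorem 1** (cf. [1, Theorem 1]). *Let $(R_1,\dots,R_K)$ be achievable on a deterministic $K$-unicast network. For every $\delta>0$, there is a finitely supported distribution $p(x_{\mathcal V})$ such that*
$$R_\Sigma-\delta\le B_p(\boldsymbol\Omega)\quad\text{for every chain }\boldsymbol\Omega.\tag{2}$$
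*One may take $\delta=0$ if the transmit alphabets are finite, and also, for arbitrary alphabets, if $R_\Sigma<C_\Sigma$.*

**Remark 1.** Write $A_j=\Omega_j^c$, so that $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_\ell$. Since $Y_{\mathcal V}$ is a function of $X_{\mathcal V}$, every finitely supported $p$ satisfies
$$B_p(\boldsymbol\Omega)=\sum_{j=1}^{\ell}H\big(Y_{A_j}\,\big|\,X_{A_j},Y_{A_{j-1}}\big).\tag{3}$$

**Remark 2.** The statement in [1] has no $\delta$. Its proof produces a distribution that depends on the coding scheme, together with a vanishing error term, which is the form (2). Theorem 1 removes $\delta$ except when some transmit alphabet is infinite and $R_\Sigma=C_\Sigma$. In that case the statement without $\delta$ can be false, even for $K=\ell=1$, as the next claim shows. The claim is proved in the appendix and plays no part in the proof of the theorem.

**Claim 1.** *There is a deterministic single-unicast network with countable alphabets on which rate 1 is achievable, although under every input distribution some cut has value less than 1.*

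The idea of the proof can be seen in the example used in [1].

**Example 1.** In the binary Z-channel, $Y_{d_1}=X_{s_1}\oplus X_{s_2}$ and $Y_{d_2}=X_{s_2}$. Suppose that a message pair is decoded correctly. Then $Y_{d_1}^n$ determines $W_1$, hence $X_{s_1}^n$, hence $X_{s_2}^n=Y_{d_2}^n$, hence $W_2$. So at most $2^n$ pairs are decoded correctly, and $C_\Sigma\le1$. In general, the signals received in $A_{j-1}$ will not determine those received in $A_j$, but they still determine what the sources in $A_j$ send.

*Proof of Theorem 1.* Fix a coding scheme with $P_c>0$. The network is deterministic, so there is a set $G$ of message tuples on which all destinations decode correctly, and $|G|=P_c\prod_iM_i\ge P_c\,2^{nR_\Sigma}$. Run the scheme with $W=(W_1,\dots,W_K)$ **uniform on $G$**. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of $W$, and let $p$ be the distribution of $X_{\mathcal V}[Q]$. All these variables take finitely many values.

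Now take any chain. By (1), $A_\ell$ contains every destination, and $s_i\in A_j$ implies $d_i\in A_{j-1}$. Since $W_i=g_i(Y_{d_i}^n)$ on $G$, we have two facts.

- **(a)** $W$ is a function of $Y_{A_\ell}^n$.
- **(b)** $X_{A_j}[t]$ is a function of $(Y_{A_{j-1}}^n,Y_{A_j}^{t-1})$. Indeed, a relay in $A_j$ uses only its own past, and a source $s_i\in A_j$ sends $f_i(g_i(Y_{d_i}^n))$ with $d_i\in A_{j-1}$.

Therefore
$$
\begin{aligned}
\log|G|\overset{(i)}{\le}H(Y_{A_\ell}^n)
&\overset{(ii)}{=}\sum_{j=1}^{\ell}\sum_{t=1}^{n}H\big(Y_{A_j}[t]\,\big|\,Y_{A_{j-1}}^n,Y_{A_j}^{t-1}\big)\\
&\overset{(iii)}{\le}\sum_{j=1}^{\ell}\sum_{t=1}^{n}H\big(Y_{A_j}[t]\,\big|\,X_{A_j}[t],Y_{A_{j-1}}[t]\big)\\
&\overset{(iv)}{\le}n\,B_p(\boldsymbol\Omega).
\end{aligned}\tag{4}
$$
Here $(i)$ is (a), and $(ii)$ is the chain rule, first over the increasing sets $A_j$ and then over time. Step $(iii)$ holds because, by (b), the new conditioning is a function of the old one. For $(iv)$, the inner sum equals $nH(Y_{A_j}[Q]\mid X_{A_j}[Q],Y_{A_{j-1}}[Q],Q)$, and we drop $Q$ from the conditioning and use (3).

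We have shown that
$$R_\Sigma+\tfrac1n\log P_c\le B_p(\boldsymbol\Omega)\quad\text{for every chain }\boldsymbol\Omega.\tag{5}$$
Choosing a scheme with $P_c\ge2^{-\delta}$ gives (2).

If the transmit alphabets are finite, let $\delta\to0$ along a sequence on which the distributions converge. Each $B_p(\boldsymbol\Omega)$ is continuous in $p$, so the limit satisfies (2) with $\delta=0$. If $R_\Sigma<C_\Sigma$, apply (2) to an achievable tuple with sum $R'_\Sigma>R_\Sigma$, taking $\delta=R'_\Sigma-R_\Sigma$. ∎

## IV. Applications of the Argument

We first record what (5) says about schemes with large error probability. We then recover the two variants of the bound noted in [1, Remarks 3 and 4].

### A. An Exponential Strong Converse

Let $B^*=\sup_p\inf_{\boldsymbol\Omega}B_p(\boldsymbol\Omega)$, where $p$ ranges over finitely supported distributions. Inequality (5) holds whenever $P_c>0$, so rearranging it gives the following.

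**Corollary 1.** *Every coding scheme of block length $n$ on a deterministic $K$-unicast network satisfies*
$$P_c\le2^{-n(R_\Sigma-B^*)}.$$

Thus the sum capacity has an exponential strong converse whenever $C_\Sigma=B^*$. For the classical cut-set bound on discrete memoryless networks, a strong converse was proved by Fong and Tan [14].

### B. Networks with Power Constraints

Suppose that coding schemes must satisfy power constraints, averaged over time and over uniform messages. This includes constraints imposed on every codeword.

**Corollary 2.** *Theorem 1 holds with a distribution that satisfies the power constraints.*

*Proof.* Let $\bar p$ be the distribution of $X_{\mathcal V}[Q]$ when $W$ is uniform on all message tuples. It satisfies the constraints. The event $\{W\in G\}$ has probability $P_c$, and given this event $X_{\mathcal V}[Q]$ has distribution $p$. Condition each entropy in (3) on the indicator of the event, and discard the nonnegative contribution of its complement. Together with (5), this gives
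$$B_{\bar p}(\boldsymbol\Omega)\ge P_c\,B_p(\boldsymbol\Omega)\ge P_c\,(R_\Sigma+\log P_c).$$
The right-hand side tends to $R_\Sigma$ as $P_c\to1$. The two cases with $\delta=0$ follow as before, since on finite alphabets the constraints are preserved under limits. ∎

### C. Sums of a Subset of the Rates

For $J\subseteq\{1,\dots,K\}$, define a *$J$-chain* as in Definition 3, but require (1) only for $i\in J$.

**Corollary 3.** *The distribution $p$ in (5) satisfies*
$$\sum_{i\in J}R_i+\tfrac1n\log P_c\le B_p(\boldsymbol\Omega)$$
*for every $J$ and every $J$-chain $\boldsymbol\Omega$.*

*Proof.* Given $W_{J^c}$, facts (a) and (b) hold for a $J$-chain. We may therefore repeat (4) with $W_{J^c}$ added to the conditioning, dropping it in step $(iii)$. The left-hand side becomes
$$H(W\mid W_{J^c})\ge\log|G|-\sum_{i\notin J}\log M_i\ge n\sum_{i\in J}R_i+\log P_c.\qquad∎$$

## Appendix

**Claim 1.** *There is a deterministic single-unicast network with countable alphabets on which rate 1 is achievable, although under every input distribution some cut has value less than 1.*

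*Proof.* The network has a source $s$, a destination $d$ and relays $a,b,r,z$. The inputs are $X_s,X_a,X_b\in\{0,1,2,\dots\}$, $X_r\in\{0,1\}$ and $X_z\in\{1,2,3\}$. Relay $z$ receives nothing, and its input selects one of three modes.

| $X_z$ | $Y_a$ | $Y_b$ | $Y_r$ | $Y_d$ |
|---|---|---|---|---|
| 1 | $X_s\bmod2$ | $\lfloor X_s/2\rfloor\bmod2$ | $0$ | $0$ |
| 2 | $\mathbf 1\{X_a>X_b\}$ | $0$ | $X_s$ | $\mathbf 1\{X_a>X_b\}$ |
| 3 | $0$ | $0$ | $0$ | $X_r\cdot\mathbf 1\{X_a=X_b\}\cdot(1+(X_a\bmod2))$ |

*Rate 1 is achievable.* Let $n=m+1+m^2$. View the $n$-bit message as a pair $(e,c)$, where $0\le e<2^{m+1}$ and $c\in\{0,1\}^{m^2}$. Put $\alpha=\lceil e/2\rceil$ and $\beta=\lfloor e/2\rfloor$. We count $e=2^{m+1}-1$ as an error. For all other $e$, both $\alpha$ and $\beta$ are $m$-bit numbers. Relay $z$ follows a fixed schedule.

1. Mode 1 is used $m$ times. The source delivers $\alpha$ to $a$ and $\beta$ to $b$.
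2. Mode 2 is used once. The source sends $c$ to $r$, encoded as an integer, while $a$ sends $\alpha$ and $b$ sends $\beta$. Nodes $a$ and $d$ learn $\mathbf 1\{\alpha>\beta\}=\alpha-\beta=e\bmod2$. In particular, $a$ now knows $\beta$.
3. Mode 3 is used in $m$ blocks of $m$ steps. Relay $r$ sends the bits of $c$ in order. Throughout block $i$, both $a$ and $b$ send the $i$th bit of $\beta$.

In the last phase, $Y_d\ne0$ exactly when the current bit of $c$ is 1, and then $Y_d-1$ is the current bit of $\beta$. So $d$ recovers $c$. It also recovers $e=2\beta+(e\bmod2)$, unless some block of $c$ is all zero. The error probability is at most $2^{-m-1}+m2^{-m}$, which tends to 0.

*Some cut has value less than 1.* Fix an input distribution. If $d\in A$ and $s\notin A$, the cut $\Omega=A^c$ has value $h(A)=H(Y_A\mid X_A)$. Every set $A$ below contains $z$, so the mode is part of the conditioning.

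Suppose first that $\Pr(X_z=2)=0$, and let $\lambda=\Pr(X_z=1)$. The table gives
$$h(\mathcal V\setminus\{s\})\le2\lambda,\qquad h(\{z,d\})\le(1-\lambda)\log3.$$
The first value is less than 1 if $\lambda<1/2$, and the second is less than 1 if $\lambda\ge1/2$.

Suppose next that $\Pr(X_z=2)>0$. For each $v\in\{a,b\}$, the pair $(Y_v,Y_d)$ takes at most two values once $(X_z,X_v)$ is fixed. Hence $h(\{z,v,d\})<1$ if there is an event $\{X_z=2,X_v=k\}$ of positive probability on which $\mathbf 1\{X_a>X_b\}$ is almost surely constant. Let $k$ be the least integer that $X_a$ or $X_b$ takes with positive probability in mode 2.

- If $X_a$ takes this value with positive probability in mode 2, the indicator is almost surely 0 on $\{X_z=2,X_a=k\}$.
- Otherwise $X_b$ does, and $X_a>k$ almost surely in mode 2. The indicator is then almost surely 1 on $\{X_z=2,X_b=k\}$.

In each case, some cut has value less than 1. ∎
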